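\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\ii}{\mathrm i}\newcommand{\ee}{\mathrm e}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\nrm}[1]{\|#1\|_s}
\newcommand{\br}[1]{\langle#1\rangle}

\title{A short proof of the sharp logarithmic stability times\protect\\for Hamiltonian PDEs on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Yu and Li on the optimal stability times of small solutions of Hamiltonian PDEs on the circle, in Gevrey and logarithmic ultra-differentiable regularity. For the lower bound, we choose the discarded monomials so that they form an ideal for the Poisson bracket. One fixed-point equation in the quotient then produces an almost conserved modification of the squared norm, and no change of variables is made. For the upper bound, one construction treats both regularities. It gives a fixed analytic nonlocal Schr\"odinger equation with a sequence of solutions that are amplified exactly on the time scale of the lower bound, with any prescribed constant in the exponent.
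\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Stability times and their optimality}
When can a small solution of a nonresonant Hamiltonian PDE first double its norm? In finite dimension, questions of this kind belong to the theory of Nekhoroshev \cite{N77}. For a PDE, the small divisors deteriorate both with the degree of a monomial and with the size of its Fourier indices. Bambusi \cite{Bam03} and Bambusi and Gr\'ebert \cite{BG06} controlled them through the third largest index, and obtained stability over arbitrary polynomial times for Sobolev data of size $\varepsilon$. For smoother data, the analysis of Bourgain \cite{B04} suggests the time
\[
 \exp(cL^2/\log L),\qquad L=\log(1/\varepsilon).
\]
Faou and Gr\'ebert \cite{FG13} and Biasco, Massetti and Procesi \cite{BMP20} proved stability for NLS over times $\exp(cL^{1+a})$ with $0<a<1$. Bourgain's time was reached by Bernier and Gr\'ebert \cite{BG25} for a special class of Fourier multipliers, and by Bernier, Camps, Gr\'ebert and Wang \cite{BCGW24} for most small Gevrey data of the Schr\"odinger--Poisson equation.

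Yu and Li \cite[Theorem 1.1]{YL26} determined the optimal time for a general class of equations on the circle. They proved a lower bound for all small data by an iteration of canonical transformations, and matched it with two examples, one for each type of regularity. Theirs is the only earlier proof known to us. Here we prove both halves of their theorem more simply, under the same hypotheses.

\subsection{Main result}
Fix $p\geq1$, $s>0$ and $c_0\geq2$. The weight $f$ and the scale $\Phi$ are one of the two pairs
\begin{equation}\label{eq:pairs}
\begin{aligned}
 f(x)&=x^\theta\quad(0<\theta<1),
   &\Phi(L)&=L^{1+1/p}(\log L)^{-1/p};\\
 f(x)&=[\log(x+\kappa_*)]^q\quad(q>1,\ \kappa_*>\ee^q),\qquad
   &\Phi(L)&=L^{1+(q-1)/(pq+1)}.
\end{aligned}
\end{equation}
The phase space $W_s$ consists of the functions $u=\sum_{j\in\ZZ}u_j\ee^{\ii jx}$ with
\[
 \nrm u^2=\sum_jw_j^2|u_j|^2<\infty,\qquad
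 w_j=\ee^{sf(\br j)},\qquad \br j=\max(c_0,|j|).
\]
We study the equations
\begin{equation}\label{eq:ham}
 \dot u_j=-\ii\,\partial_{\bar u_j}H,\qquad H=H_0+P,\qquad H_0=\sum_j\omega_j|u_j|^2.
\end{equation}
For $A>1$, let $T_A^+(u)$ be the first positive time at which a solution satisfies $\nrm{u(t)}=A\nrm{u(0)}$.

\begin{theorem}[Lower and upper bounds]\label{thm:main}
Fix a pair in \eqref{eq:pairs} and $A>1$.
\begin{enumerate}
\item[\rm(i)] Let $H$ satisfy Assumptions~\ref{ass:P} and~\ref{ass:freq}. There are $c,C,\varepsilon_A>0$ with the following property. If $0<\varepsilon=\nrm{u(0)}<\varepsilon_A$ and $L=\log(1/\varepsilon)$, then \eqref{eq:ham} has a unique solution for $|t|\leq\exp(c\Phi(L))$, and on this interval
\[
 \bigl|\nrm{u(t)}-\varepsilon\bigr|\leq C\varepsilon^{3/2},\qquad \nrm{u(t)}<A\varepsilon.
\]
\item[\rm(ii)] Let $C_*>0$. There is a Hamiltonian satisfying the same assumptions, with $\omega_j=j^2+V_{|j|}$ and $V\in\ell^1$, which has global solutions $u^{(n)}$ of finite Fourier support such that $\varepsilon_n=\nrm{u^{(n)}(0)}\to0$ and
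\[
 T_A^+(u^{(n)})=\exp\bigl(C_*\Phi(L_n)\bigr),\qquad L_n=\log(1/\varepsilon_n).
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{YL26}. The precise form of that theorem gives $\log T_A^+/\Phi(L_n)\to C_G$ or $C_U$, with explicit constants and rates. Taking $C_*=C_G$ or $C_U$ in (ii) realizes these asymptotics with no error term. Our Hamiltonian differs from the two in \cite{YL26}, and the equality is obtained by tuning its coupling constants.

\subsection{Contributions and outline of the proof}
The usual truncation discards the monomials with three or more high indices. This class is not stable under Poisson brackets, and in \cite{YL26} the corresponding remainder is transported through each canonical map. We discard a monomial when its degree exceeds $d$, or when the \emph{sum} of the sizes of its indices, apart from the two largest, exceeds $N$. Because momentum is conserved, these monomials form a Lie ideal (Lemma~\ref{lem:ideal}). In the quotient, Lie series are finite sums and the nonzero divisors have a common lower bound. One fixed-point equation gives a polynomial $E=\nrm u^2+\cdots$ that commutes with $H$ modulo the ideal, and we differentiate $E$ along the original solution. This replaces the flows of generators, the shrinking domains, the remainder recurrences, the nonexact block terms and the conjugacy argument for the unbounded linear part in \cite[Sections 3--6]{YL26}.

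Several ingredients are classical. The use of a single generator goes back to Hori \cite{H66}. Formal integrals near an equilibrium were constructed by Lie transforms by Giorgilli and Galgani \cite{GG78}, and truncated integrals were estimated by Giorgilli \cite{G88}. For PDEs such functions are called modified energies. Bernier, Feola, Gr\'ebert and Iandoli \cite[Section 1]{BFGI21} remark that this method is the simpler one when only a norm is to be controlled, but that the cancellations needed to iterate it are hard to see directly. In our setting they follow from the Jacobi identity in the quotient. Formal Hamiltonians with zero momentum are studied by Procesi and Stolovitch \cite{PS22}, and we measure their coefficients by suprema as in \cite{FG13,YL26}. Lemma~\ref{lem:multi} rests on a variant of a weight inequality of Bourgain \cite{B05}. The case analysis in Lemma~\ref{lem:div} and the balance between $d$ and $N$ are adapted from \cite{YL26}.

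For the upper bound we keep the plan of \cite{YL26}: small divisors are implanted on disjoint finite sets of modes, the other frequencies are random, and a quartic term cancels each divisor. Tuning a frequency into resonance by a conserved action is also the mechanism of Fayad's unstable equilibria \cite{F23}. We make three simplifications. First, both weights are treated with products of the monomials $\bar u_{2j}u_j^3u_{-j}$, and with the same formulas for $d$ and $N$ as in the lower bound. Second, the nonresonance condition follows from one union bound. Third, since $w_{2j}/w_j\to\infty$, the norm is amplified before any mode has lost half of its action, so a crude bound on the time integral suffices.

\subsection{Organization of the paper}
Section~\ref{sec:setting} fixes the notation and states three elementary lemmas, which are proved in Appendix~\ref{app}. Sections~\ref{sec:res}--\ref{sec:stab} prove part (i), and Sections~\ref{sec:freq} and~\ref{sec:example} prove part (ii). No result of the cited papers is used in the proofs.

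\section{Setting}\label{sec:setting}
Constants may depend on $f,s,c_0,p$ and on the Hamiltonian. They never depend on $d$, $N$ or $\varepsilon$.

\subsection{Weights, degree and cutoff}
\begin{lemma}[The weights]\label{lem:weights}
The function $f$ is increasing, concave and subadditive on $[0,\infty)$, and $xf'(x)\leq c_ff(x)$ for $x>0$, with a constant $c_f<1$. As $x\to\infty$,
\[
 f(x)=o(x),\qquad f(x)/\log x\to\infty,\qquad f(2x)-f(x)\to\infty.
\]
\end{lemma}

\begin{lemma}[Degree and cutoff]\label{lem:scale}
Fix $\eta>0$, and for large $L$ put
\begin{equation}\label{eq:dN}
 d=\lfloor\eta\Phi(L)/L\rfloor,\qquad N=\lfloor f^{-1}(\eta\Phi(L))\rfloor.
\end{equation}
As $L\to\infty$ we have $d\to\infty$, $d=o(L)$, $d=o(N)$ and
\[
 dL\sim f(N)\sim\eta\Phi(L),\qquad d^p\log N\sim a_\eta L.
\]
Here $a_\eta>0$, and $a_\eta\to0$ as $\eta\to0$.
\end{lemma}

\subsection{Formal Hamiltonians}
For $J=(j,\sigma)\in\ZZ\times\{\pm1\}$ put $\bar J=(j,-\sigma)$, and write $u_{(j,+)}=u_j$, $u_{(j,-)}=\bar u_j$. We call $\br j$ the \emph{size} of $J$. Let $\cI_m$ be the set of tuples $\cJ=(J_1,\ldots,J_m)$ with zero momentum, that is, with $\sum_i\sigma_ij_i=0$. Put $u^\cJ=\prod_iu_{J_i}$. A \emph{formal Hamiltonian} is a series
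\[
 F=\sum_{m\geq2}\ \sum_{\cJ\in\cI_m}F_\cJ u^\cJ
\]
whose complex coefficients are invariant under permutations of $\cJ$. No bound on them is required. We set $c_m(F)=\sup_{\cI_m}|F_\cJ|$.

\begin{assumption}[Perturbation]\label{ass:P}
$P$ is a formal Hamiltonian without quadratic part. It is real, meaning $\overline{P_\cJ}=P_{\bar\cJ}$, and $c_m(P)\leq C_P^m$ for some $C_P$ and all $m\geq3$.
\end{assumption}
The condition in \cite[Definition 2.2]{YL26} is that $\sum_mm^3c_m(P)(bR)^{m-2}$ be finite for a fixed $b$ and some $R>0$. This is equivalent to our bound on $c_m(P)$.

The Poisson bracket is $\{F,G\}=-\ii\sum_{J=(j,\sigma)}\sigma\,\partial_{u_J}F\,\partial_{u_{\bar J}}G$. If $F$ and $G$ are homogeneous of degrees $m$ and $n$, then
\begin{equation}\label{eq:bracket}
 \{F,G\}=-\ii\,mn\sum_{(\cA,\cB)\in\cI_{m+n-2}}
 \Bigl(\sum_{J=(j,\sigma)}\sigma F_{(\cA,J)}G_{(\cB,\bar J)}\Bigr)u^\cA u^\cB,
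\end{equation}
where $\cA$ and $\cB$ have lengths $m-1$ and $n-1$. The symmetric coefficients are obtained by averaging over permutations. The inner sum has at most two terms, because $\cA$ and $\sigma$ determine $j$. Thus each coefficient of an iterated bracket involves only finitely many coefficients of its arguments. The Jacobi identity is therefore inherited from polynomials in finitely many variables, and the formal Hamiltonians form a Lie algebra. For any sequence $(h_j)$,
\begin{equation}\label{eq:diag}
 \Bigl\{\sum_jh_j|u_j|^2,\,u^\cJ\Bigr\}=\ii\Bigl(\sum_i\sigma_ih_{j_i}\Bigr)u^\cJ.
\end{equation}

\subsection{A multilinear estimate and the local flow}\label{subsec:local}
Let $S(\cJ)=\sum_i\br{j_i}$ be the total size of a tuple. For $\cJ\in\cI_m$, let $\mu(\cJ)$ be the total size that remains after two entries of largest size are deleted, and put
\[
 \Lambda(\cJ)=\exp\bigl(2sf(S(\cJ)/2)\bigr).
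\]
Zero momentum gives, for every $i$,
\begin{equation}\label{eq:triangle}
 \br{j_i}\leq\sum_{l\ne i}\br{j_l},\qquad\text{hence}\qquad
 \br{j_i}\leq S(\cJ)/2,\qquad w_{j_i}^2\leq\Lambda(\cJ).
\end{equation}

\begin{lemma}[Multilinear estimate]\label{lem:multi}
Let $\nu=(1-c_f)s/2$. There is $C_1$ such that, for all $m\geq3$ and $v^1,\ldots,v^m\in W_s$,
\[
 \sum_{\cJ\in\cI_m}\Lambda(\cJ)\,\ee^{\nu f(\mu(\cJ))}\prod_{i=1}^m|v^i_{j_i}|
 \leq C_1^m\prod_{i=1}^m\nrm{v^i}.
\]
\end{lemma}

By \eqref{eq:triangle}, Lemma~\ref{lem:multi} and duality in $W_s$, the part of degree $m-1$ of the field $(-\ii\partial_{\bar u_j}P)_j$ is given by a real-multilinear map $W_s^{m-1}\to W_s$ of norm at most $mC_1^mc_m(P)$. The field is therefore real analytic, bounded and Lipschitz on some ball $\nrm u\leq2r_0$. If $c_m(P)^{1/m}\to0$, this holds on every ball. For real frequencies the linear flow is a strongly continuous unitary group on $W_s$. The contraction principle for Duhamel's formula then gives a unique local solution, continuous with values in $W_s$, which continues as long as $\nrm{u(t)}\leq r_0$. As in \cite{YL26}, solutions are understood in this mild sense. Each coordinate $u_j(t)$ is $C^1$ and satisfies \eqref{eq:ham}.

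\section{Resonance and truncation}\label{sec:res}
\subsection{Frequency assumptions}
Write $\Omega(\cJ)=\sum_i\sigma_i\omega_{j_i}$. Call $\cJ$ \emph{paired} if $\sum_{i:|j_i|=n}\sigma_i=0$ for every $n\geq0$. Equivalently, its entries split into pairs with opposite signs and equal $|j|$. The following is \cite[Assumption 3.1]{YL26}.

\begin{assumption}[Frequencies]\label{ass:freq}
We have $\omega_j=\lambda_{|j|}\in\mathbb R$. For some $\beta>1$, $0<\gamma<1$ and $C,\tau,\delta,c_{\rm gap}>0$:
\begin{enumerate}
\item[(a)] $|\omega_j|\leq C\br j^\beta$ for all $j$, and $\omega_j\geq C^{-1}|j|^\beta$ for large $|j|$;
\item[(b)] $|\lambda_n-\lambda_k|\geq c_{\rm gap}(\br n^\delta+\br k^\delta)$ whenever $n\neq k$;
\item[(c)] $|\Omega(\cJ)|\geq\gamma^m(CmK)^{-\tau m^p}$ whenever $K\geq m\geq3$, $\cJ\in\cI_m$ is unpaired and $\max_i|j_i|\leq K$.
\end{enumerate}
\end{assumption}

\subsection{The truncation ideal}
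Fix integers $3\leq d\leq N$. A tuple $\cJ\in\cI_m$ is \emph{retained} if
\[
 m\leq d\quad\text{and}\quad\mu(\cJ)\leq N.
\]
Let $\pi$ be the projection of formal Hamiltonians onto the retained monomials. It fixes all quadratic terms.

\begin{lemma}[Monotonicity]\label{lem:ideal}
In \eqref{eq:bracket}, the length, the total size $S$ and the quantity $\mu$ of $(\cA,J)$ are at most those of $(\cA,\cB)$. Consequently $\ker\pi$ is a Lie ideal.
\end{lemma}
\begin{proof}
The tuple $\cB$ is nonempty, and \eqref{eq:triangle} for $(\cB,\bar J)$ gives $\br j\leq S(\cB)$. This settles the length and $S$. Note that $\mu$ is the least total size that can remain after at most two entries are deleted. Mark two largest entries of $(\cA,\cB)$. If both lie in $\cA$, delete them from $(\cA,J)$ and use $\br j\leq S(\cB)$. Otherwise delete $J$ and the marked entry of $\cA$, if there is one; only unmarked entries of $\cA$ remain. In both cases $\mu(\cA,J)\leq\mu(\cA,\cB)$.

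Thus $(\cA,J)$ is retained whenever $(\cA,\cB)$ is, and $\pi F=0$ implies $\pi\{F,G\}=0$.
\end{proof}

It follows that the range $\mathfrak g$ of $\pi$ is a Lie algebra for the bracket $[F,G]=\pi\{F,G\}$, and that $\pi\{F,G\}=[\pi F,\pi G]$ for all formal Hamiltonians.

\subsection{Divisors of the retained monomials}
\begin{lemma}[A common divisor bound]\label{lem:div}
There is $C_2>0$ such that every retained unpaired tuple of length $m\geq3$ satisfies
\[
 |\Omega(\cJ)|\geq\Delta^{-1},\qquad \Delta=N^{C_2d^p}.
\]
\end{lemma}
\begin{proof}
We may assume that $|\Omega(\cJ)|<1$ and $|j_1|\geq\cdots\geq|j_m|$. Then $\sum_{i\geq3}\br{j_i}\leq N$, so $\sum_{i\geq3}|\omega_{j_i}|\leq CN^\beta$. There are three cases.

If $\sigma_1=-\sigma_2$ and $j_1=j_2$, replace $j_1$ and $j_2$ by $0$. The new tuple is unpaired, has the same momentum and divisor, and has all indices at most $N$ in modulus.

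If $\sigma_1=-\sigma_2$ and $j_1=-j_2$, zero momentum gives $2|j_1|\leq N$.

Otherwise, (a) for equal signs and (b) for opposite signs give
\[
 c'|j_1|^{\min(\beta,\delta)}-C'\leq|\sigma_1\omega_{j_1}+\sigma_2\omega_{j_2}|\leq1+CN^\beta
\]
with constants $c',C'>0$. Hence $|j_1|\leq N^h$ for a fixed integer $h\geq1$.

In every case (c) applies with $K=N^h$. Since $3\leq m\leq d\leq N$, its lower bound is at least $N^{-C_2d^p}$ for a suitable $C_2$.
\end{proof}

\section{Normal form and modified energy}\label{sec:nf}
\subsection{Two coefficient norms}
Put $c_m^*(F)=\sup_{\cI_m}|F_\cJ|/\Lambda(\cJ)$. For $\rho>0$ define
\[
 |F|_\rho=\sum_{m\geq2}m\rho^{m-2}c_m(F),\qquad
 |F|_\rho^*=\sum_{m\geq2}m\rho^{m-2}c_m^*(F).
\]
The inner sum in \eqref{eq:bracket} has at most two terms, and $\Lambda(\cA,J)\leq\Lambda(\cA,\cB)$ by Lemma~\ref{lem:ideal}. So the parts of degrees $m$ and $n$ contribute at most $2mn\,c_m^*(F)c_n(G)$ to $c^*_{m+n-2}(\{F,G\})$. Summing over $m$ and $n$, we get
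\begin{equation}\label{eq:brbound}
 \sum_{l\geq2}\rho^{l-2}c_l^*(\{F,G\})\leq2|F|_\rho^*|G|_\rho.
\end{equation}
This bound remains true when every term of \eqref{eq:bracket} is replaced by its modulus, and it also holds without the stars. Since degrees in $\mathfrak g$ are at most $d$,
\begin{equation}\label{eq:alg}
 |[F,G]|_\rho\leq2d\,|F|_\rho|G|_\rho,\qquad
 |[F,G]|^*_\rho\leq2d\,|F|^*_\rho|G|_\rho.
\end{equation}
The squared norm $Q=\sum_jw_j^2|u_j|^2$ has symmetric coefficients $w_j^2/2$, so $|Q|_\rho^*=1$.

Assumption~\ref{ass:P} gives $|P|_\rho=O(\rho)$ as $\rho\to0$. We can therefore fix a constant $c_P>0$ such that, for all $d$ and $N$,
\begin{equation}\label{eq:rho}
 |P|_\rho\leq\frac r{10},\qquad\text{where}\quad
 \rho=\frac{c_P}{d\Delta},\quad r=\frac1{2d\Delta}.
\end{equation}
These values of $\rho$ and $r$ are used from now on.

\subsection{An exact integral in the quotient}
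\begin{proposition}[Modified energy]\label{prop:E}
There is $E\in\mathfrak g$ with quadratic part $Q$ such that
\[
 \pi\{E,H\}=0,\qquad |E|_\rho^*\leq\ee.
\]
\end{proposition}
\begin{proof}
Let $\mathcal Y$ be the set of $Y\in\mathfrak g$ with no quadratic part and $|Y|_\rho\leq r$. Split $Y\in\mathcal Y$ into its paired and unpaired parts, $Y=Y^{\rm p}+Y^{\rm u}$, and set
\[
 G_Y=\sum_{\cJ}\frac{\ii Y^{\rm u}_\cJ}{\Omega(\cJ)}u^\cJ,\qquad D_YF=[F,G_Y],
\]
where the sum is over the retained unpaired tuples of length at least three. By \eqref{eq:diag}, $D_YH_0=-Y^{\rm u}$. Lemma~\ref{lem:div} gives $|G_Y|_\rho\leq\Delta r=1/(2d)$, so by \eqref{eq:alg} the operator $D_Y$ increases neither of the two norms. It is a derivation of $\mathfrak g$ that raises degrees. Hence $\exp(D_Y)$ is a finite sum and an automorphism of $\mathfrak g$. Expanding it, we find
\begin{equation}\label{eq:conj}
 \exp(D_Y)\pi H=H_0-Y^{\rm u}+\Gamma(Y),\qquad
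 \Gamma(Y)=\exp(D_Y)\pi P-\sum_{k\geq1}\frac{D_Y^kY^{\rm u}}{(k+1)!}.
\end{equation}
The map $\Gamma$ sends $\mathcal Y$ into itself, because
\[
 |\Gamma(Y)|_\rho\leq\frac{\ee r}{10}+(\ee-2)r<r.
\]
A bracket of two terms of degree at least three has larger degree than either of them. So the part of degree $m$ of $\Gamma(Y)$ depends only on the parts of $Y$ of degree less than $m$. By induction, $\Gamma^k(0)$ and $\Gamma^{k+1}(0)$ agree up to degree $k+2$. Thus $Y=\Gamma^{d-2}(0)$ is a fixed point, and for this $Y$ formula \eqref{eq:conj} reads $\exp(D_Y)\pi H=H_0+Y^{\rm p}$.

Define $E=\exp(-D_Y)Q$. Its quadratic part is $Q$, and $|E|_\rho^*\leq\ee|Q|_\rho^*=\ee$. Since $w_j=w_{-j}$, formula \eqref{eq:diag} shows that $Q$ commutes with every paired monomial. Therefore
\[
 \pi\{E,H\}=[E,\pi H]=\exp(-D_Y)[Q,H_0+Y^{\rm p}]=0.\qedhere
\]
\end{proof}

\section{Stability time}\label{sec:stab}
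\begin{lemma}[Almost conservation]\label{lem:drift}
Let $0<a\leq r_0$, and suppose that $z=C_1a/\rho\leq1/2$. If a solution satisfies $\nrm u\leq a$ between the times $0$ and $t$, then
\begin{align}
 \bigl|E(u(t))-\nrm{u(t)}^2\bigr|&\leq2C_1^2a^2z,\label{eq:close}\\
 |E(u(t))-E(u(0))|&\leq2C_1^2a^2z\bigl(z^{d-2}+\ee^{-\nu f(N)}\bigr)|t|.\label{eq:drift}
\end{align}
\end{lemma}
\begin{proof}
For $m\geq3$ and $\nrm u\leq a$, Lemma~\ref{lem:multi} gives
\begin{equation}\label{eq:eval}
 \sum_{\cJ\in\cI_m}\rho^{2-m}\Lambda(\cJ)\,\ee^{\nu f(\mu(\cJ))}|u^\cJ|\leq C_1^2a^2z^{m-2}.
\end{equation}
Since $|E|_\rho^*\leq\ee<3$, we have $|E_\cJ|\leq\rho^{2-m}\Lambda(\cJ)$ for $m\geq3$. Summing \eqref{eq:eval} over $m$ proves \eqref{eq:close}.

The series $\{E,P\}$ has no quadratic part. By \eqref{eq:brbound} and $2\ee|P|_\rho\leq1$, its coefficients are also at most $\rho^{2-m}\Lambda(\cJ)$, even with moduli taken in \eqref{eq:bracket}. By \eqref{eq:diag}, $\{E,H_0\}$ contains only retained monomials. The identity $\pi\{E,H\}=0$ therefore means that
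\begin{equation}\label{eq:split}
 \{E,H_0\}=-\pi\{E,P\},\qquad \{E,H\}=(1-\pi)\{E,P\}.
\end{equation}

Along the solution each monomial $u^\cJ$ is $C^1$, and since $H$ is real its derivative is $\{u^\cJ,H_0\}+\{u^\cJ,P\}$. Integrate this in time, multiply by $E_\cJ$ and sum over $\cJ$. By \eqref{eq:eval}, the coefficient bound for $\{E,P\}$ and the first identity in \eqref{eq:split}, both series under the integral converge absolutely, with a bound independent of time. Fubini's theorem gives
\[
 E(u(t))-E(u(0))=\int_0^t\bigl((1-\pi)\{E,P\}\bigr)(u(t'))\,dt'.
\]
Every monomial of the integrand has $m>d$ or $\mu(\cJ)>N$. By \eqref{eq:eval}, those of the first kind contribute at most $2C_1^2a^2z^{d-1}$, and those of the second kind at most $2C_1^2a^2z\,\ee^{-\nu f(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $\eta$ with $C_2a_\eta<1/2$, define $d$ and $N$ by \eqref{eq:dN}, and take $a=2\varepsilon$. By Lemma~\ref{lem:scale}, $3\leq d\leq N$ for small $\varepsilon$, and $\log(d\Delta)=(C_2a_\eta+o(1))L$. Hence, for small $\varepsilon$,
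\[
 z=\frac{2C_1}{c_P}\,\varepsilon d\Delta\leq\varepsilon^{1/2},\qquad
 z^{d-2}+\ee^{-\nu f(N)}\leq\ee^{-(d-2)L/2}+\ee^{-\nu f(N)}\leq\ee^{-c\Phi(L)},
\]
where $c=\frac\eta2\min(\frac12,\nu)$. As long as $|t|\leq\exp(c\Phi(L))$ and the norm has not exceeded $2\varepsilon$, Lemma~\ref{lem:drift} yields
\[
 \bigl|\nrm{u(t)}^2-\varepsilon^2\bigr|\leq24C_1^2\varepsilon^{5/2},
 \qquad\text{so}\qquad
 \bigl|\nrm{u(t)}-\varepsilon\bigr|\leq24C_1^2\varepsilon^{3/2}.
\]
For small $\varepsilon$ this gives $\nrm{u(t)}<\min(A,2)\varepsilon$. By continuity and the continuation criterion of Subsection~\ref{subsec:local}, the solution exists and obeys these bounds on the whole interval.
\end{proof}

\section{A frequency construction for both weights}\label{sec:freq}
We turn to part (ii). Put $\eta=C_*/(12+20s)$ and $\tau_0=\max(2,3/a_\eta)$. Let $d_n,N_n$ be the values of \eqref{eq:dN} at $L=\ell_n$. By Lemma~\ref{lem:scale}, we can choose $\ell_1<\ell_2<\cdots$ so large and so sparse that
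\begin{equation}\label{eq:sparse}
 2^{n+2}\leq d_n\leq\ell_n,\qquad 2d_n<N_n,\qquad 2N_n<d_{n+1},\qquad
 \ee^{-2\ell_n}\geq N_n^{-\tau_0d_n^p}.
\end{equation}
Let $e_j$ denote the coordinate vectors, and define
\[
 \alpha^n=d_n(e_{2d_n}-3e_{d_n}-e_{-d_n})+(e_{2N_n}-3e_{N_n}-e_{-N_n}).
\]
The supports $\mathcal S_n$ of these vectors have six elements each. They are disjoint and do not contain $0$. Since $2-3+1=0$ and $4-3-1=0$,
\begin{equation}\label{eq:moments}
 \sum_j\alpha^n_j\,j=\sum_j\alpha^n_j\,j^2=0.
\end{equation}

\begin{lemma}[Prescribed small divisors]\label{lem:freq}
There is a real sequence $V\in\ell^1$ such that $\omega_j=j^2+V_{|j|}$ satisfies Assumption~\ref{ass:freq}, and
\[
 \kappa_n:=\alpha^n\cdot\omega\in[\ee^{-2\ell_n},2\ee^{-2\ell_n}]\qquad(n\geq1).
\]
\end{lemma}
\begin{proof}
Let $(\xi_j)_{j\geq0}$ be independent and uniform on $[1,2]$. Call the indices $2N_n$ pivots. Set $V_j=\xi_j(j+2)^{-3}$ if $j$ is not a pivot, and
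\[
 V_{2N_n}=\xi_{2N_n}\ee^{-2\ell_n}+4V_{N_n}+d_n(4V_{d_n}-V_{2d_n}).
\]
By \eqref{eq:moments}, $\kappa_n=\xi_{2N_n}\ee^{-2\ell_n}$. By \eqref{eq:sparse}, $|V_{2N_n}|\leq11d_n^{-2}$. Hence $V\in\ell^1$ and $|V_j|\leq1/4$ for all $j$. In particular $\lambda_j=j^2+V_j$ satisfies $\lambda_j-\lambda_l\geq(j+l)/2$ for $j>l\geq0$. This gives (a) and (b), with $\beta=2$ and $\delta=1$.

For (c), fix integers $K,m\geq3$ and an integer vector $k\neq0$ supported in $[0,K]$ with $\sum_j|k_j|\leq m$. The number $k\cdot\lambda$ is an affine function of the $\xi_j$. We claim that one of its slopes has modulus at least $K^{-\tau_0m^p}$. Put
\[
 \widehat\alpha^n=d_n(e_{2d_n}-4e_{d_n})+e_{2N_n}-4e_{N_n},\qquad
 k'=k-\sum_nk_{2N_n}\widehat\alpha^n.
\]
The integer vector $k'$ is supported in $[0,K]$ and vanishes at the pivots, and
\[
 k\cdot\lambda=k'\cdot\lambda+\sum_nk_{2N_n}\xi_{2N_n}\ee^{-2\ell_n}.
\]
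If some $k'_j\neq0$, the slope in $\xi_j$ has modulus at least $(K+2)^{-3}\geq K^{-6}\geq K^{-\tau_0m^p}$. If $k'=0$, then some $k_{2N_n}\neq0$. In that case $K\geq N_n$, and $m\geq d_n$ because the $\widehat\alpha^n$ have disjoint supports. By \eqref{eq:sparse}, the slope in $\xi_{2N_n}$ has modulus at least $\ee^{-2\ell_n}\geq K^{-\tau_0m^p}$. This proves the claim.

Let $\tau=\tau_0+3$. Conditioning on the other variables, we see that the event $|k\cdot\lambda|<K^{-\tau m^p}$ has probability at most $2K^{-3m}$. For given $K$ and $m$ there are at most $(2K+3)^m\leq K^{2m}$ vectors $k$. The union of all these events has probability at most
\[
 \sum_{K\geq3}\sum_{m\geq3}2K^{-m}=\sum_{K\geq3}\frac2{K^2(K-1)}\leq\frac13.
\]
Fix $\xi$ outside this union. The divisor of an unpaired tuple of length $m$ with $\max_i|j_i|\leq K$ equals $k\cdot\lambda$ for one of these vectors, so (c) holds.
\end{proof}

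\section{The example: construction and amplification time}\label{sec:example}
\subsection{The Hamiltonian and its invariant subspaces}
Take the frequencies of Lemma~\ref{lem:freq}. With couplings $g_n\in[0,1]$ to be chosen below, set
\begin{equation}\label{eq:example}
\begin{aligned}
 P&=\sum_{n\geq1}\Bigl(-|u_0|^2|u_{2N_n}|^2+\ii g_n(M_n-\overline{M_n})\Bigr),\\
 M_n&=(\bar u_{2d_n}u_{d_n}^3u_{-d_n})^{d_n}\,\bar u_{2N_n}u_{N_n}^3u_{-N_n}.
\end{aligned}
\end{equation}
This series is real, has zero momentum by \eqref{eq:moments}, and satisfies $c_m(P)\leq1$. Thus Assumption~\ref{ass:P} holds.

The functions with Fourier support in $\{0\}\cup\mathcal S_n$ form an invariant subspace, because the other summands of $P$ vanish on it to second order. We work in this subspace and drop the index $n$. The zero mode obeys $\dot u_0=-\ii(\omega_0-|u_{2N}|^2)u_0$, so $|u_0|$ is constant. We take $|u_0|^2=\kappa$. The six other modes then have the frequencies $\widetilde\omega=\omega-\kappa e_{2N}$, which are exactly resonant: $\alpha\cdot\widetilde\omega=0$. Their equations are
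\begin{equation}\label{eq:six}
 \dot u_j=-\ii\widetilde\omega_ju_j+g\alpha_j\frac{M}{\bar u_j}\quad(\alpha_j>0),\qquad
 \dot u_j=-\ii\widetilde\omega_ju_j+g\alpha_j\frac{\overline M}{\bar u_j}\quad(\alpha_j<0),
\end{equation}
where the quotients are monomials. Thus $\frac d{dt}|u_j|^2=2g\alpha_j\operatorname{Re}M$, and each $|u_j|^2-\alpha_j|u_{2N}|^2$ is conserved. The case $j=-N$ bounds $|u_{2N}|$, and the other cases then bound all the coordinates. Every solution in the subspace is therefore global.

\subsection{The first amplification time}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $u=u^{(n)}$ be the solution in the $n$th subspace with
\[
 u_0(0)=\sqrt\kappa,\qquad u_j(0)=\sqrt\kappa/w_j\quad(j\in\mathcal S).
\]
Then $\varepsilon^2=(w_0^2+6)\kappa$. Hence $L_n=\ell_n+O(1)$, $\varepsilon_n\to0$ and $\Phi(L_n)\sim\Phi(\ell_n)$.

Put $I_j(y)=\kappa w_j^{-2}+\alpha_jy$, and substitute $u_j=\ee^{-\ii\widetilde\omega_jt}\sqrt{I_j(y(t))}$ in \eqref{eq:six}. Since $\alpha\cdot\widetilde\omega=0$, the monomial $M$ is real and positive. As long as all $I_j(y)$ are positive, the six equations reduce to the same one,
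\begin{equation}\label{eq:y}
 \dot y=2g\prod_{j\in\mathcal S}I_j(y)^{|\alpha_j|/2},\qquad y(0)=0.
\end{equation}
Along this solution,
\[
 \nrm{u(t)}^2=\varepsilon^2+By(t),\qquad B=d(w_{2d}^2-4w_d^2)+w_{2N}^2-4w_N^2.
\]
Lemma~\ref{lem:weights} gives $w_{2j}/w_j\to\infty$, so $B/(dw_d^2+w_N^2)\to\infty$ as $n\to\infty$. The norm equals $A\varepsilon$ exactly when $y$ equals $y_*=(A^2-1)\varepsilon^2/B$. For the four indices with $\alpha_j<0$,
\[
 \frac{|\alpha_j|y_*}{\kappa w_j^{-2}}\leq3(A^2-1)(w_0^2+6)\,\frac{dw_d^2+w_N^2}{B}\longrightarrow0.
\]
So for large $n$ we have $0<y_*\leq1$, and $I_j(y)\geq\kappa/(2w_j^2)$ for all $j\in\mathcal S$ and $y\in[0,y_*]$. If $g>0$, the solution of \eqref{eq:y} increases to $y_*$ in finite time, and
\begin{equation}\label{eq:time}
 T_A^+(u^{(n)})=\frac{\Theta_n}{g_n},\qquad
 \Theta_n=\frac12\int_0^{y_*}\prod_{j\in\mathcal S}I_j(y)^{-|\alpha_j|/2}\,dy
 \leq\prod_{j\in\mathcal S}\Bigl(\frac{2w_j^2}{\kappa}\Bigr)^{|\alpha_j|/2}.
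\end{equation}
We have $\sum_j|\alpha_j|=5(d+1)$, $f(2d)=o(\ell)$ and $f(2N)\leq2f(N)$. Lemma~\ref{lem:scale} therefore gives
\[
 \log\Theta_n\leq\tfrac52(d+1)(2\ell+\log2)+5sd\,f(2d)+5sf(2N)
 \leq(5+10s+o(1))\,\eta\,\Phi(\ell).
\]
By the choice of $\eta$, there is $n_0$ such that all of the above holds for $n\geq n_0$, together with $\log\Theta_n\leq\frac12C_*\Phi(L_n)$.

Neither $\Theta_n$ nor $L_n$ depends on the couplings. We may thus define $g_n=0$ for $n<n_0$ and
\begin{equation}\label{eq:g}
 g_n=\Theta_n\,\ee^{-C_*\Phi(L_n)}\in\bigl(0,\ee^{-C_*\Phi(L_n)/2}\bigr]\qquad(n\geq n_0).
\end{equation}
This fixes one Hamiltonian satisfying both assumptions. By \eqref{eq:time}, its solutions $u^{(n)}$, $n\geq n_0$, have $T_A^+(u^{(n)})=\exp(C_*\Phi(L_n))$.
\end{proof}

\subsection{The nonlocal PDE and sharpness of the scale}
In the variable $x$, the example is the equation
\[
 \ii\partial_tu=-\partial_x^2u+V*u+\mathcal N(u),\qquad
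 (V*u)_j=V_{|j|}u_j,\qquad \mathcal N(u)_j=\partial_{\bar u_j}P.
\]
The convolution kernel is real and continuous, because its coefficients are real, even and summable. The nonlinearity vanishes to order three, and it commutes with translations because $P$ has zero momentum. Since $\deg M_n=5(d_n+1)=o(\Phi(L_n))$, formula \eqref{eq:g} gives $c_m(P)^{1/m}\to0$. By Subsection~\ref{subsec:local}, $\mathcal N$ is real analytic on all of $W_s$, so the $u^{(n)}$ solve the PDE for all times.

Both parts of Theorem~\ref{thm:main} apply to this equation. Hence part (i) becomes false if $\Phi$ is replaced by any $\Psi$ with $\Psi/\Phi\to\infty$, even with a constant $c$ that depends on the equation.

\appendix
\section{Technical lemmas}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:weights}]
The power $x^\theta$ is increasing and concave, and $xf'(x)=\theta f(x)$. For the logarithmic weight, $f''$ has the sign of $q-1-\log(x+\kappa_*)<0$, and
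\[
 xf'(x)=\frac{qx}{x+\kappa_*}[\log(x+\kappa_*)]^{q-1}\leq\frac q{\log\kappa_*}f(x).
\]
So we take $c_f=\theta$ or $c_f=q/\log\kappa_*$. A nonnegative concave function on $[0,\infty)$ is subadditive. In both cases $f(x)=o(x)$ and $xf'(x)\to\infty$. Integrating the latter limit against $dx/x$ gives the two remaining limits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Since $\Phi(L)/L\to\infty$, we have $d\to\infty$ and $dL\sim\eta\Phi(L)$. Also $f(N)\leq\eta\Phi(L)\leq f(N)+f(1)$. For the Gevrey weight,
\[
 d^p\sim\eta^pL/\log L,\qquad \log N\sim\theta^{-1}(1+1/p)\log L.
\]
For the logarithmic weight, $\Phi(L)=L^{q(p+1)/(pq+1)}$, and so
\[
 d^p\sim\eta^pL^{p(q-1)/(pq+1)},\qquad \log N\sim\eta^{1/q}L^{(p+1)/(pq+1)}.
\]
Multiplying, we get $d^p\log N\sim a_\eta L$ with $a_\eta=\eta^p(1+1/p)/\theta$ or $a_\eta=\eta^{p+1/q}$. This implies $d=o(L)$, and $dL\sim f(N)=o(N)$ implies $d=o(N)$.
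\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:multi}]
Let $x_1\geq\cdots\geq x_m$ be the sizes of the entries of $\cJ$. By \eqref{eq:triangle}, $x_2\leq x_1\leq S/2$. Concavity gives $f(S/2)\leq f(x_i)+(S/2-x_i)f'(x_2)$ for $i=1,2$. Add these two inequalities, and use $f'(x_2)\leq f'(x_i)$ for $i\geq3$:
\[
 2f(S/2)\leq f(x_1)+f(x_2)+\sum_{i\geq3}x_if'(x_2)
 \leq f(x_1)+f(x_2)+c_f\sum_{i\geq3}f(x_i).
\]
Subadditivity gives $f(\mu)\leq\sum_{i\geq3}f(x_i)$. Since $sc_f+\nu=s-\nu$,
\[
 \Lambda(\cJ)\,\ee^{\nu f(\mu(\cJ))}\leq\prod_{i=1}^mw_{j_i}\prod_{i\geq3}\ee^{-\nu f(x_i)}.
\]
There are at most $2^mm^2$ choices for the signs and for the positions of the two largest entries. Fix one of them. Given the other $m-2$ indices, zero momentum makes each of the two distinguished indices determine the other. By Cauchy--Schwarz, the sum over them is at most the product of the two corresponding norms. Each remaining index contributes
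\[
 \sum_j\ee^{-\nu f(\br j)}w_j|v^i_j|\leq C_\nu\nrm{v^i},\qquad
 C_\nu^2=\sum_j\ee^{-2\nu f(\br j)},
\]
and $C_\nu$ is finite because $f(x)/\log x\to\infty$. The total constant $2^mm^2C_\nu^{m-2}$ is at most $C_1^m$ for a suitable $C_1$.
\end{proof}

\end{document}
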